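# Legendrian knots in fillable contact 3-manifolds are determined by their complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kegel proved that Legendrian knots in the standard contact 3-sphere are determined by their compact exteriors. He asked about open complements, and about other contact manifolds. We prove that every Legendrian knot in every weakly symplectically fillable closed contact 3-manifold is determined by its exterior, and also by its open complement. In an arbitrary closed contact 3-manifold the same holds, except possibly for null-homologous knots with Thurston–Bennequin invariant zero. There are no exceptions for any contact structure on an L-space. For overtwisted homology spheres, the remaining case is equivalent to the smooth knot complement problem.

## 1. Introduction

A contact manifold $(M,\xi)$ is a closed, connected, oriented 3-manifold with a positive cooriented contact structure. Contactomorphisms may reverse the coorientation. They always preserve the orientation of the manifold.

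Two unoriented Legendrian knots in $(M,\xi)$ are *equivalent* if a contactomorphism takes one to the other. The *complement* of $K$ is $M\setminus K$. Its *exterior* is the complement of the interior of a standard neighbourhood (§2). We say that $K$ is *determined by its complement* if every Legendrian knot in $(M,\xi)$ whose complement or exterior is contactomorphic to that of $K$ is equivalent to $K$.

### Previous results

Kegel [Ke] proved that Legendrian knots in $(S^3,\xi_{\rm st})$ are determined by their exteriors. He deduced this from a surgery theorem, based on Gordon–Luecke [GL]: only certain Legendrian unknots have a non-trivial contact surgery giving back $(S^3,\xi_{\rm st})$. He left open the case of open complements, even in $S^3$, and posed the problem for general contact manifolds [Ke, §§4, 10].

The Legendrian statement for exteriors follows whenever the underlying knot has no non-trivial smooth surgery giving back $M$. The known smooth results restrict the manifold or the knot. They include:

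- knots in $S^1\times S^2$ and in torus bundles (Gabai [Gab]);
- null-homologous knots in L-spaces (Gainullin [Gai]);
- knots with irreducible exterior, other than a solid torus, in manifolds with finite fundamental group (Lee [Lee]);
- knots with non-zero isotropic homology class in rational homology spheres [Lee].

See the introduction of [Lee] for further cases, including null-homotopic knots. The general smooth conjecture is open.

Cosmetic contact surgeries were studied in $S^3$ by Etnyre–Shah [ES], and in integer homology sphere L-spaces by Chakraborty–Das–Shah [CDS]. A proof of the smooth purely cosmetic surgery conjecture in $S^3$ has been announced in [OAI].

### New results

A *weak filling* of $(M,\xi)$ is a compact symplectic 4-manifold $(F,\omega)$ with oriented boundary $M$ and $\omega|_\xi>0$. Stein and strong fillings are weak fillings. Our main theorem has no topological hypothesis on the manifold or on the knot.

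**Theorem 1.** *Let $(M,\xi)$ be weakly fillable. Then every Legendrian knot in $(M,\xi)$ is determined by its complement. More precisely, let $K_1,K_2\subset M$ be Legendrian knots.*

*(a) Every contactomorphism between their exteriors extends to a contactomorphism $(M,K_1)\to(M,K_2)$.*

*(b) Every contactomorphism $M\setminus K_1\to M\setminus K_2$ agrees, outside any prescribed neighbourhood of $K_1$, with a contactomorphism $(M,K_1)\to(M,K_2)$.*

Coorientation-preserving contactomorphisms of $(S^3,\xi_{\rm st})$ are contact isotopic to the identity [El2]. So two Legendrian knots there are Legendrian isotopic if and only if their open complements are contactomorphic preserving coorientations. This settles the first of Kegel's two questions. The proof of Theorem 1 does not use the Gordon–Luecke theorem.

The underlying surgery theorem is the following.

**Theorem 2.** *Let $K$ be a Legendrian knot in any contact manifold $(M,\xi)$. Suppose that some contact $r$-surgery on $K$ is contactomorphic to $(M,\xi)$.*

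*(a) If $r<0$, or if $r=1/q$ with $q\in\mathbb Z\setminus\{0\}$, then $(M,\xi)$ is not weakly fillable.*

*(b) If $r=1/q$ with $q\in\mathbb Z\setminus\{0\}$, then $K$ is null-homologous and $\operatorname{tb}(K)=0$. If also $c_1(\xi)$ is torsion, then $\operatorname{rot}(K)=\pm1$.*

Some restriction on $r$ is necessary, since contact $(+2)$-surgery on the standard Legendrian unknot gives back $(S^3,\xi_{\rm st})$ [Ke, §5].

**Theorem 3.** *Let $(M,\xi)$ be any contact manifold, tight or overtwisted. Suppose that $K_1,K_2$ are inequivalent Legendrian knots with contactomorphic complements or exteriors. Then:*

*(a) both are null-homologous with $\operatorname{tb}=0$, and both have $\operatorname{rot}=\pm1$ if $c_1(\xi)$ is torsion;*

*(b) no orientation-preserving diffeomorphism of $M$ takes $K_1$ to $K_2$.*

*In particular, for every contact structure on an L-space, every Legendrian knot is determined by its complement.*

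The last statement covers all contact structures on $S^3$ and on lens spaces. Its oriented smooth analogue is false, as the two Heegaard cores of $L(5,2)$ show [Ke, §9].

We do not settle the case of null-homologous knots with $\operatorname{tb}=0$ in all non-fillable manifolds. Doing so would solve the smooth problem for all homology spheres:

**Theorem 4.** *Let $\xi$ be any overtwisted contact structure on an integer homology sphere $M$. The following are equivalent.*

*(i) Every Legendrian knot in $(M,\xi)$ is determined by its complement.*

*(ii) Any two knots in $M$ with orientation-preservingly diffeomorphic exteriors are related by an orientation-preserving diffeomorphism of $M$.*

### Method

A contactomorphism of exteriors that does not extend produces a Weinstein cobordism $W$ from $(M,\xi)$ to itself, with $m\geq1$ two-handles. Because all the handles come from one knot, $0\le\chi(W)+\sigma(W)\le2$. Integrality of the Todd genus makes this number divisible by 4. Hence $W$ is negative definite and $2\chi(W)+3\sigma(W)=-m<0$. Stacking copies of $W$ on a filling then contradicts the geography bound of Stipsicz [St] and Li–Mak [LM].

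## 2. From complements to surgeries

An oriented Legendrian knot $K$ has a meridian $\mu$ and a contact longitude $\lambda$. A *standard neighbourhood* of $K$ is a closed tubular neighbourhood on which $\xi$ is tight, whose boundary is convex with two dividing curves of slope $\lambda$.

Every $K$ has arbitrarily small *model* neighbourhoods
$$\{y^2+z^2\le\varepsilon^2\}\subset\big(S^1\times\mathbb R^2,\ \ker(dz-y\,d\theta)\big).$$
These are standard. The contact vector field $y\partial_y+z\partial_z$ is transverse to the boundary, and the dividing set is $\{z=0\}$. The neighbourhoods used in [Ke] are standard as well.

We use basic convex surface theory [Ge, Ho] and the following three facts.

**(H1)** A tight solid torus with convex boundary and two longitudinal dividing curves is determined, up to isotopy rel boundary, by the characteristic foliation of its boundary [Ho, Prop. 4.3].

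**(H2)** A tight $T^2\times I$ with convex boundary contains boundary-parallel convex tori of every rational slope between its two boundary slopes. Here the circle of slopes is traversed in the direction fixed by the orientation [Ho, Prop. 4.16].

**(H3)** Call a tight $T^2\times I$ *non-rotative* if all its boundary-parallel convex tori have the same dividing slope $\lambda$. Suppose that each boundary torus has two dividing curves and Legendrian rulings of slope $\mu$, where $\mu\cdot\lambda=\pm1$. Then the dividing set of a convex annulus $\mu\times I$ bounded by rulings consists of two arcs crossing the annulus. Their isotopy class rel endpoints determines the contact structure up to isotopy rel boundary [Ho, Thm. 2.2 and §5].

*Contact $p/q$-surgery* on $K$ replaces a standard neighbourhood by a tight solid torus with meridian $p\mu+q\lambda$. When $p=1$, (H1) and Giroux flexibility show that the result is unique. They also show that the new solid torus is a standard neighbourhood of a Legendrian *dual knot* $K^*$.

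**Lemma 2.1.** *Let $N$ be a standard neighbourhood of $K$, and let $S\subset\operatorname{int}N$ be a tubular neighbourhood of $K$ with convex boundary. Then $\partial S$ has dividing slope $\lambda$.*

*Proof.* Choose a model neighbourhood $N'\subset\operatorname{int}S$. Both $\partial N'$ and $\partial N$ have slope $\lambda$. Suppose that $\partial S$ has another slope. Applying (H2) on both sides of $\partial S$ gives boundary-parallel convex tori of every rational slope in $N\setminus N'$. A Legendrian divide on such a torus of slope $\mu$ is an unknot in $N$ with $\operatorname{tb}=0$. This contradicts the tightness of $N$. ∎

**Lemma 2.2.** *Let $K_i\subset(M_i,\xi_i)$ be Legendrian knots, and let $h:M_1\setminus K_1\to M_2\setminus K_2$ be a contactomorphism. For every sufficiently small model neighbourhood $N_1$ of $K_1$, the image of $E_1=M_1\setminus\operatorname{int}N_1$ is an exterior of $K_2$.*

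*Proof.* Fix a standard neighbourhood $N$ of $K_2$. Take $N_1$ disjoint from the compact set $h^{-1}(M_2\setminus\operatorname{int}N)$. Since $h(E_1)$ is compact and misses $K_2$, the set
$$S=K_2\cup h(N_1\setminus K_1)=M_2\setminus h(\operatorname{int}E_1)$$
is a compact neighbourhood of $K_2$ in $\operatorname{int}N$. Its boundary $T=h(\partial N_1)$ is a convex torus with two dividing curves.

The torus $T$ separates $K_2$ from $\partial N$. In $N\setminus K_2\cong T^2\times(0,1]$, the projection $T\to T^2$ therefore has degree $\pm1$, so it is an isomorphism on $\pi_1$. Thus $T$ is incompressible there, and hence isotopic to a level torus. So $S$ is a tubular neighbourhood of $K_2$. It is tight because it lies in $N$, and it is standard by Lemma 2.1. ∎

**Lemma 2.3.** *Let $N_i$ be a standard neighbourhood of $K_i$, for $i=1,2$. Let $h$ be a contactomorphism between neighbourhoods of $\partial N_1$ and $\partial N_2$, taking $\partial N_1$ to $\partial N_2$, inside to inside, and $\mu_1$ to $\pm\mu_2$. Then some contactomorphism $(N_1,K_1)\to(N_2,K_2)$ equals $h$ near $\partial N_1$.*

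*Proof.* The map $h$ preserves characteristic foliations, hence dividing slopes. Orient $K_2$ so that $h(\lambda_1)=\lambda_2$. Then $h(\mu_1)=\mu_2$, because $h$ preserves orientation. Coorient $\xi_2$ so that $h$ preserves coorientations.

Choose a contactomorphism $g:(N_1',K_1)\to(N_2',K_2)$ of small model neighbourhoods, preserving coorientations and the orientations of the knots. The maps $g$ and $h$ agree on the homology of the boundary tori. So there is a diffeomorphism $G:N_1\to N_2$ equal to $g$ near $N_1'$ and to $h$ near $\partial N_1$.

On $A=N_1\setminus\operatorname{int}N_1'\cong T^2\times I$, the structures $\xi_1$ and $G^*\xi_2$ agree near the boundary. Both are tight, and both are non-rotative by Lemma 2.1. Move $\partial A$ slightly, within the region where they agree, to give it rulings of slope $\mu_1$.

The two arc configurations in (H3) have the same endpoints and the same signs along the boundary. They therefore differ by a power of the Dehn twist of the annulus. The product of this twist with the identity of the $\lambda$-circle is a diffeomorphism $\tau$ supported in $\operatorname{int}A$. After replacing $G$ by a suitable $G\tau^k$, the two structures are isotopic rel boundary by (H3). Gray stability now corrects $G$ to the required contactomorphism. ∎

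**Proposition 2.4.** *Let $h:E_1\to E_2$ be a contactomorphism between exteriors of Legendrian knots $K_i\subset(M_i,\xi_i)$. For suitable orientations of the knots there is an integer $q$ with*
$$h(\lambda_1)=\lambda_2,\qquad h(\mu_1)=\mu_2-q\lambda_2 .$$

*(a) If $q=0$, then $h$ extends to a contactomorphism $(M_1,K_1)\to(M_2,K_2)$.*

*(b) If $q\ne0$, then contact $1/q$-surgery on $K_1$ gives $(M_2,\xi_2)$, and contact $(-1/q)$-surgery on $K_2$ gives $(M_1,\xi_1)$.*

*(c) If $K_1$ is null-homologous with $\operatorname{tb}=0$, then so is $K_2$. Their rotation numbers with respect to corresponding Seifert surfaces then agree up to sign.*

*Proof.* The displayed formulas hold because $h$ preserves dividing slopes and orientations. By relative Gray stability, $h$ extends as a contactomorphism slightly beyond $\partial E_1$. Now (a) follows from Lemma 2.3.

For (b), use $h$ to regard $M_2$ as $E_1$ with a tight solid torus attached, whose meridian is $h^{-1}(\mu_2)=\mu_1+q\lambda_1$. The second assertion is symmetric.

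For (c), a knot $K$ is null-homologous with $\operatorname{tb}=0$ exactly when $\lambda=0$ in $H_1(E)$. In that case a dividing curve $\gamma\subset\partial E$ bounds a Seifert surface $\Sigma\subset E$. The characteristic foliation of $\partial E$ is non-singular along $\gamma$, so it trivialises $\xi|_\gamma$. We claim that $\operatorname{rot}(K,\Sigma)$ is the Euler number of $\xi|_\Sigma$ relative to this trivialisation. Since $h$ preserves that number up to sign, the claim proves (c).

For a model neighbourhood, $\partial_\theta+y\partial_z$ is a nowhere zero section of $\xi$ that is tangent to $K$ and spans the characteristic foliation along $\gamma$. So the two trivialisations match across the neighbourhood. This property persists when the boundary is isotoped through convex tori. By Giroux flexibility and Lemma 2.3, every standard neighbourhood, together with its core, is contactomorphic to one obtained in this way. ∎

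## 3. Two constraints on self-cobordisms

Attach $m$ Weinstein 2-handles successively to the top of $[0,1]\times M$. This gives an exact symplectic cobordism $(W,d\beta)$ from $(M,\xi)$ to the result $(M',\xi')$ of the corresponding contact $(-1)$-surgeries [Ge, Ch. 6]. We call $W$ a *surgery cobordism*. It has $\chi(W)=m$. We call it a *self-cobordism* if $(M',\xi')$ is contactomorphic to $(M,\xi)$.

Replacing $\beta$ by $-\beta$ preserves the orientation and the Liouville vector field, and reverses the coorientations at both ends. So copies of a self-cobordism can be stacked to a surgery cobordism $W^k$, whether or not the identification of the ends preserves coorientations.

**Proposition 3.1.** *Every self-cobordism $W$ satisfies $\chi(W)+\sigma(W)\equiv0\pmod 4$.*

*Proof.* A closed almost complex 4-manifold has $c_1^2=2\chi+3\sigma$ and $c_1^2\equiv\sigma\pmod8$. Hence $4$ divides $\chi+\sigma$.

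There is a compact almost complex 4-manifold $Z$ with boundary $M$ and complex tangencies $\xi$ [Go, §4]. There is also a concave symplectic cap $P$ of $(M,\xi)$ [EH]. Both $Z\cup P$ and $Z\cup W\cup P$ are closed almost complex manifolds, where in the second we conjugate the structure on $P$ if necessary. By additivity of $\chi$ and $\sigma$, their values of $\chi+\sigma$ differ by $\chi(W)+\sigma(W)$. ∎

Write $c(X)=2\chi(X)+3\sigma(X)$. We use two results of Li and Mak, both based on Taubes's work. The first extends Stipsicz's theorem [St] for Stein fillings.

**(LM1)** For each contact manifold $(Y,\eta)$, the number $c(X)$ is bounded below as $X$ ranges over its minimal strong symplectic fillings [LM, Thm. 1.3].

**(LM2)** In a strong symplectic filling, the class of a smoothly embedded sphere of square $-1$ is represented, up to sign, by a symplectic sphere [LM, §3.1]. In particular, its symplectic area is non-zero.

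Li and Mak deduce that $c(W)\ge0$ for exact self-cobordisms of *strongly* fillable manifolds. We need this for weakly fillable ones. The passage from weak to strong fillings below follows Eliashberg [El3] and Etnyre [Et1]. The additional point is that varying the symplectic class bounds the number of exceptional spheres.

**Lemma 3.2.** *Let $(F,\omega)$ be a weak filling of $(M,\xi)$. Let $(V,d\beta)$ be a surgery cobordism from $(M,\xi)$ to a rational homology sphere $(Y,\eta)$. Then $X=F\cup V$ admits a symplectic form making it a strong filling of $(Y,\eta)$. Moreover, $X$ contains at most $b_2(F)$ disjoint smoothly embedded spheres of square $-1$.*

*Proof.* We use real coefficients. Let $\alpha$ and $\omega_M$ be the restrictions of $\beta$ and $\omega$ to $M$, so that $\alpha\wedge\omega_M>0$. By the neighbourhood theorem for hypersurfaces, a collar of $\partial F$ has the form
$$\big((-\varepsilon,0]\times M,\ \omega_M+d(t\alpha)\big).$$
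A collar of $M$ in $V$ has the form $[0,\delta]\times M$, with $\beta=e^t\alpha$. Glue $F$ to $V$ using these collars.

Since $H^3(V,M)=0$ and $H^2(Y)=0$, there is a closed 2-form $\Omega$ on $V$ that equals $\omega_M$ on the collar and vanishes near $Y$. For large $C$, choose $g:[0,\delta]\to\mathbb R$ with $g'>0$, with $g(t)=t$ near $0$, and with $g(t)=Ce^t$ near $\delta$. Define a closed form on $X$ by
$$\widetilde\omega=\begin{cases}\omega&\text{on }F,\\ \omega_M+d(g(t)\alpha)&\text{on }[0,\delta]\times M,\\ \Omega+C\,d\beta&\text{on the rest of }V.\end{cases}$$
On the collar,
$$\widetilde\omega^2=2g'\,dt\wedge\alpha\wedge(\omega_M+g\,d\alpha)>0.$$
On the rest of $V$, the form is symplectic once $C$ is large. Near $Y$ it equals $C\,d\beta$. Thus $(X,\widetilde\omega)$ is a strong filling of $(Y,\eta)$.

The class $a_0=[\widetilde\omega]$ does not depend on $C$ or $g$. We may add to $\Omega$ any closed form supported in $\operatorname{int}V$ away from the collar, and then enlarge $C$. This changes $a_0$ by an arbitrary element of the image of
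$$H^2(V,\partial V)\longrightarrow H^2(V,M)\cong H^2(X,F)\longrightarrow H^2(X).$$
The first arrow is onto because $H^2(Y)=0$. So the image is
$$\mathcal A=\ker\big(H^2(X)\to H^2(F)\big).$$
Hence every class in $a_0+\mathcal A$ is the symplectic class of a strong filling structure on $X$.

Let $e\in H_2(X)$ be the class of a smooth sphere of square $-1$. By (LM2), the affine function $a\mapsto\langle a,e\rangle$ has no zero on $a_0+\mathcal A$, so it is constant there. Thus $\mathcal A$ annihilates $e$, which means that $e$ lies in the image of $H_2(F)$. Disjoint spheres of square $-1$ have linearly independent classes, so there are at most $b_2(F)$ of them. ∎

**Proposition 3.3.** *Every self-cobordism $W$ of a weakly fillable contact manifold $(M,\xi)$ satisfies $c(W)\ge0$.*

*Proof.* Fix a weak filling $F$. Contact $(-1)$-surgery on a knot of infinite order in $H_1$ lowers $b_1$ by one. So we can fix a surgery cobordism $V$, possibly without handles, from $(M,\xi)$ to a rational homology sphere $(Y,\eta)$.

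Apply Lemma 3.2 to $W^k\cup V$. It makes $X_k=F\cup W^k\cup V$ a strong filling of $(Y,\eta)$, after negating the symplectic form if necessary. Blow down symplectic $(-1)$-spheres until a minimal filling $X_k'$ remains. Then $X_k\cong X_k'\,\#\,l_k\overline{\mathbb{CP}}{}^2$, and the lemma gives $l_k\le b_2(F)$. Therefore
$$c(X_k')=c(X_k)+l_k\le c(F)+k\,c(W)+c(V)+b_2(F).$$
By (LM1), the left side is bounded below independently of $k$. Hence $c(W)\geq0$. ∎

## 4. Proof of Theorem 2

We first assume $r<0$. Positive coefficients $1/q$ are treated in Step 5. Write $(M',\xi')\cong(M,\xi)$ for the surgered manifold, $N$ for a standard neighbourhood of $K$, and $E$ for the exterior.

### Step 1. The cobordism is negative definite

By [DG, DGS], every contact $r$-surgery with $r<0$ is contact $(-1)$-surgery on a link $L_1\cup\dots\cup L_m\subset N$, with $m\ge1$, of the following form.

- The knot $L_1$ is $K$ stabilised $s_1\geq0$ times.
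- For $i>1$, the knot $L_i$ is a Legendrian push-off of $L_{i-1}$ stabilised $s_i\ge0$ times.

For $r=-1/n$ we have $m=n$ and all $s_i=0$. Let $W$ be the resulting self-cobordism. Let $b^\pm$ be the numbers of positive and negative eigenvalues of its intersection form.

The kernel of $H_2(W;\mathbb Q)\to H_2(W,M;\mathbb Q)=\mathbb Q^m$ comes from $M$, so it lies in the radical of the form. Hence
$$b^++b^-\le m. \tag{1}$$

Embed $N$ smoothly in $S^3$, preserving orientation, as a neighbourhood of the unknot with $\lambda$ as its Seifert longitude. Orient the $L_i$ parallel to $K$, and put $t_i=-(s_1+\dots+s_i)$. Then $L_i$ has surgery framing $t_i-1$, and $\operatorname{lk}(L_i,L_j)=t_i$ for $i<j$. The quadratic form of the linking matrix is therefore
$$Q(v)=-\sum_{i=1}^m v_i^2-\sum_{j=1}^m s_j(v_j+\dots+v_m)^2 ,$$
which is negative definite.

If $\sum v_i=0$, then $\sum v_iL_i$ bounds a 2-chain in $N$. Together with the cores of the handles, this chain gives a 2-cycle in the union of $[0,1]\times N$ and the handles. That union lies both in $W$ and in the trace of the surgery on $S^3$. So the cycle has square $Q(v)$ in $W$. Thus
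$$b^-\ge m-1. \tag{2}$$

By (1) and (2), the number $\chi(W)+\sigma(W)=m+b^+-b^-$ lies in $\{0,1,2\}$. By Proposition 3.1 it is $0$. Hence
$$b^-=m,\qquad b^+=0,\qquad c(W)=-m<0. \tag{3}$$
Proposition 3.3 shows that $(M,\xi)$ is not weakly fillable. This proves (a) for $r<0$.

In Steps 2–4 we take $r=-1/n$, so that $m=n\ge1$.

### Step 2. The contact longitude is the rational longitude

By (3), the intersection form has rank $n$. So $H_2(W;\mathbb Q)\to H_2(W,M;\mathbb Q)$ is onto, and $[K]$ has finite order in $H_1(M;\mathbb Z)$. Call this order $p$.

It follows that $\mu$ has infinite order in $H_1(E)$, and that $\lambda=t\mu$ in $H_1(E;\mathbb Q)$, where $t$ is the rational linking number of $K$ with its Legendrian push-off. Lift the core $D_i$ of the $i$-th handle to a class $e_i\in H_2(W;\mathbb Q)$. Then
$$e_i\cdot e_j=t-\delta_{ij}.$$
This matrix is negative definite by (3). Since $(e_1+\dots+e_n)^2=n(nt-1)$, we get $1-nt>0$.

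For an element $\gamma$ of infinite order in a finitely generated abelian group $G$, we have
$$|\operatorname{Tors}(G/\langle\gamma\rangle)|=|\operatorname{Tors}G|\cdot\operatorname{div}(\gamma),$$
where $\operatorname{div}(\gamma)$ is the divisibility of $\gamma$ in $G/\operatorname{Tors}G$. Apply this in $G=H_1(E)$ to the two meridians $\mu$ and $\mu-n\lambda$. The second equals $(1-nt)\mu$ rationally, so
$$|\operatorname{Tors}H_1(M')|=(1-nt)\,|\operatorname{Tors}H_1(M)|.$$
As $M'\cong M$, we conclude that $t=0$ and $e_i\cdot e_j=-\delta_{ij}$.

### Step 3. The knot is null-homologous

We use Lee's idea of summing correction terms [Lee], extended here from rational homology spheres to arbitrary $M$.

Behrens and Golla define a rational number $\underline d(Y,\mathfrak t)$ for every closed oriented 3-manifold $Y$ and every spin$^c$ structure $\mathfrak t$ with torsion first Chern class. They prove the following [BG, Thm. 4.1]. Let $(W,\mathfrak s)$ be a negative semidefinite spin$^c$ cobordism from $Y$ to $Y'$, torsion on both ends, such that $H_1(Y;\mathbb Q)\to H_1(W;\mathbb Q)$ is injective. Then
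$$c_1(\mathfrak s)^2+b^-(W)\le4\underline d(Y',\mathfrak s|_{Y'})-4\underline d(Y,\mathfrak s|_Y)+2b_1(Y')-2b_1(Y). \tag{4}$$
Our $W$ is negative semidefinite by (3), and the injectivity holds because $[K]$ is torsion.

Let $R\subset H_2(W;\mathbb Q)$ be the radical of the intersection form. It has codimension $n$. The images of $H_2(M;\mathbb Q)$ and $H_2(M';\mathbb Q)$ lie in $R$ and have codimension at most $n$, so both equal $R$. Hence a spin$^c$ structure on $W$ is torsion on $M$ if and only if it is torsion on $M'$. Both conditions say that its $c_1$ vanishes on $R$.

Let $\mathcal S$ be the set of these spin$^c$ structures. For $\mathfrak s\in\mathcal S$, put
$$x(\mathfrak s)=\big(\langle c_1(\mathfrak s),e_i\rangle\big)_{i=1}^n\in\mathbb Q^n .$$
Then $c_1(\mathfrak s)^2=-|x(\mathfrak s)|^2$, and (4) becomes
$$n-|x(\mathfrak s)|^2\le4\underline d(M',\mathfrak s|_{M'})-4\underline d(M,\mathfrak s|_M). \tag{5}$$

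Since $W$ has only 2-handles, every spin$^c$ structure on either end extends over $W$.

- The extensions from $M$ form an orbit of $H^2(W,M)\cong\mathbb Z^n$. The $i$-th generator evaluates on $e_j$ as $\delta_{ij}$.
- The extensions from $M'$ form an orbit of $H^2(W,M')\cong H_2(W,M)\cong\mathbb Z^n$. The generator dual to $D_i$ evaluates on $e_j$ as $e_i\cdot e_j=-\delta_{ij}$.

So $x$ maps the extensions of any torsion spin$^c$ structure on either end bijectively onto a coset of $2\mathbb Z^n$ in $\mathbb Q^n$.

Define $w_0(s)$ to be $1$ for $|s|<1$, to be $\frac12$ for $|s|=1$, and to be $0$ otherwise. Put $w(x)=\prod_i w_0(x_i)$. The sum of $w$ over any coset of $2\mathbb Z^n$ is $1$. Multiplying (5) by $w(x(\mathfrak s))$ and summing over $\mathcal S$ therefore gives
$$\sum_{\mathfrak s\in\mathcal S}w(x(\mathfrak s))\big(n-|x(\mathfrak s)|^2\big)\le4\sum_{\mathfrak t'}\underline d(M',\mathfrak t')-4\sum_{\mathfrak t}\underline d(M,\mathfrak t)=0 .$$
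The sums on the right run over the finitely many torsion spin$^c$ structures. They are equal because $M'\cong M$ as oriented manifolds.

Every term on the left is non-negative, so every term vanishes. Thus $x(\mathfrak s)\in[-1,1]^n$ implies $x(\mathfrak s)\in\{\pm1\}^n$. Every coset of $2\mathbb Z^n$ meets this cube. It follows that *all coordinates of $x(\mathfrak s)$ are odd integers, for every $\mathfrak s\in\mathcal S$.*

The image of $H_2(W;\mathbb Z)$ in $H_2(W,M;\mathbb Z)=\mathbb Z^n$ is $\{v: p\mid\sum v_i\}$. So $v\mapsto\frac1p\sum v_i$ defines an integer-valued homomorphism on $H_2(W;\mathbb Z)$. It is evaluation by some class $u\in H^2(W;\mathbb Z)$. This class vanishes on $R$, and $\langle u,e_i\rangle=1/p$. Twisting by $u$ preserves the non-empty set $\mathcal S$ and adds $2/p$ to each coordinate of $x$. Hence $2/p$ is an even integer, so $p=1$.

Thus $K$ is null-homologous, and $\operatorname{tb}(K)=t=0$.

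### Step 4. The rotation number

Suppose that $c_1(\xi)$ is torsion. As in [ES], we compare values of Gompf's invariant [Go]
$$d_3(\xi)=\tfrac14\big(c_1(Z)^2-2\chi(Z)-3\sigma(Z)\big),$$
where $Z$ is as in Proposition 3.1. It does not depend on the coorientation.

Consider contact $(-1/n)$-surgery on any null-homologous $K$ with $\operatorname{tb}(K)=0$. Its cobordism $W$ has $e_i\cdot e_j=-\delta_{ij}$, so $c_1(\xi')$ is torsion as in Step 3. Also $\langle c_1(W),e_i\rangle=\pm\operatorname{rot}(K)$ [Go, Prop. 2.3]. Therefore
$$d_3(\xi')-d_3(\xi)=\tfrac14\big(-n\operatorname{rot}(K)^2-2n+3n\big)=\tfrac n4\big(1-\operatorname{rot}(K)^2\big). \tag{6}$$
In our situation the left side vanishes, so $\operatorname{rot}(K)=\pm1$.

### Step 5. Positive coefficients

Let $r=1/q$ with $q>0$. The dual knot $K^*\subset(M',\xi')$ has the same exterior as $K$. Contact $(-1/q)$-surgery on $K^*$ gives $(M,\xi)\cong(M',\xi')$, so Steps 1–4 apply to $K^*$. This proves (a). Proposition 2.4(c) transfers the conclusions of (b) from $K^*$ to $K$. ∎

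## 5. Proofs of Theorems 1, 3 and 4

**Proof of Theorem 1.** Let $h$ be a contactomorphism of exteriors, and let $q$ be the integer from Proposition 2.4. If $q\neq0$, then contact $1/q$-surgery on $K_1$ gives $(M,\xi)$, which contradicts Theorem 2(a). So $q=0$, and $h$ extends by Proposition 2.4(a). This proves (a).

For (b), restrict the given contactomorphism to the exterior of a sufficiently small model neighbourhood of $K_1$. Then apply Lemma 2.2 and part (a). ∎

**Proof of Theorem 3.** By Lemma 2.2 we may assume that there is a contactomorphism of exteriors $h:E_1\to E_2$. Since the knots are inequivalent, the integer $q$ of Proposition 2.4 is non-zero. Theorem 2(b), applied to each knot, gives (a).

For (b), suppose that $f:(M,K_2)\to(M,K_1)$ is an orientation-preserving diffeomorphism. We may assume that $f(E_2)=E_1$. By (a), the $\lambda_i$ are Seifert longitudes, so $f$ takes $(\mu_2,\lambda_2)$ to $\pm(\mu_1,\lambda_1)$. The diffeomorphism $(fh)^2$ of $E_1$ therefore acts by
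$$\lambda_1\mapsto\lambda_1,\qquad \mu_1\mapsto\mu_1-2q\lambda_1 .$$
After an isotopy, it restricts on $\partial E_1$ to a non-zero power of the Dehn twist about $\lambda_1$.

McCullough [Mc, Thm. 1] proved that if a homeomorphism of a compact orientable 3-manifold restricts on the boundary to a non-zero power of a Dehn twist about a single essential curve, then that curve bounds a disc. So $\lambda_1$ bounds a disc in $E_1$, and its image under $h$ is a disc in $E_2$ bounded by $\lambda_2$.

Thus each $K_i$ bounds a disc $\Delta_i$. By Proposition 2.4(c), we can orient the knots so that $\operatorname{rot}(K_1,\Delta_1)=\operatorname{rot}(K_2,\Delta_2)$. A Legendrian push-off of $K_i$ is an unknot in $M\setminus K_i$ with $\operatorname{tb}=0$, so both complements are overtwisted.

The standard argument for loose knots (compare [Et2]) now shows that the knots are equivalent. Choose small model neighbourhoods $N_i$ with overtwisted complements. Choose a diffeomorphism $\phi$ isotopic to the identity that takes $\Delta_1$ to $\Delta_2$ as oriented discs. Since the contact framings correspond, we can adjust $\phi$ near $K_1$ so that it restricts to a coorientation-preserving contactomorphism $(N_1,K_1)\to(N_2,K_2)$.

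Since the rotation numbers agree, $\phi^*\xi$ is homotopic rel $N_1$ to a plane field $\zeta$ that equals $\xi$ on a ball containing $N_1\cup\Delta_1$. The fields $\zeta$ and $\xi$ are homotopic on $M$. They are then homotopic rel the ball, because $S^2$ is simply connected. So $\phi^*\xi$ and $\xi$ are homotopic rel $N_1$, and both are overtwisted on $M\setminus N_1$. By Eliashberg's classification [El1] they are isotopic rel $N_1$. Gray stability gives a contactomorphism taking $K_1$ to $K_2$. This contradiction proves (b).

Finally, null-homologous knots in an L-space are determined by their oriented exteriors [Gai, Thm. 8.2]. So (a) and (b) cannot both hold in an L-space. ∎

**Proof of Theorem 4.** Theorem 3(b) shows that (ii) implies (i).

Assume (i), and let $J_1,J_2\subset M$ be knots with orientation-preservingly diffeomorphic exteriors. Since $M$ is a homology sphere, the meridian of $J_2$ corresponds to a slope $1/q$ on $J_1$, measured with the Seifert framing. If $q=0$, the diffeomorphism extends and we are done. So assume $q\neq0$.

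In an overtwisted manifold, every null-homologous knot type has Legendrian representatives with overtwisted complement realising any pair $(\operatorname{tb},\operatorname{rot})$ with odd sum [Et2, Thm. 1.4]. Choose such a representative $K$ of $J_1$ with $(\operatorname{tb},\operatorname{rot})=(0,1)$.

Contact $1/q$-surgery on $K$ gives an overtwisted manifold $(M',\xi')$ with a dual knot $K^*$. As oriented smooth pairs, $(M',K^*)\cong(M,J_2)$. By Proposition 2.4(c), the knot $K^*$ also has $\operatorname{tb}=0$ and $\operatorname{rot}=\pm1$. Formula (6), applied to $K$ if $q<0$ and to $K^*$ if $q>0$, gives $d_3(\xi')=d_3(\xi)$.

On a homology sphere, $d_3$ determines the homotopy class of a plane field [Go]. Hence $(M',\xi')\cong(M,\xi)$ by [El1]. The image of $K^*$ in $(M,\xi)$ has exterior contactomorphic to that of $K$, so by (i) it is equivalent to $K$. Therefore $(M,J_2)\cong(M',K^*)\cong(M,K)\cong(M,J_1)$ by orientation-preserving diffeomorphisms. ∎
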